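\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\newcommand{\abs}[1]{\vert#1\vert}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\R}{\mathbb R}
\newcommand{\I}{\mathbb I}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\varepsilon}
\newcommand{\m}{\mathfrak m}
\newcommand{\J}{\mathcal J}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\Homeo}{\mathrm{Homeo}}
\newcommand{\AC}{\mathrm{AC}}
\newcommand{\RUCB}{\mathrm{RUCB}}
\newcommand{\LUCB}{\mathrm{LUCB}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\large\bf Amenability of diffeomorphism groups:\\ the threshold at one derivative}
\end{center}
\begin{center}
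Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip .4cm
\hrule
\vskip .4cm

{\footnotesize\bf Abstract}

\begin{quote}
{\footnotesize\noindent
We prove that the topological groups of diffeomorphisms of the interval of class $C^k$, $2\leq k\leq\infty$, and of finite energy (Sobolev class $H^2$) are neither amenable nor skew-amenable, unlike the finite energy path and loop groups. On the Sobolev scale $W^{s,1}$ we find the exact threshold. Amenability fails in every group topology that controls $s>1$ derivatives, while at $s=1$ the Polish group of absolutely continuous homeomorphisms is extremely amenable. This decides amenability for the $C^k$ diffeomorphism groups of all compact connected manifolds, apart from the $C^1$ group of the interval. We also answer a question of Pestov by constructing an amenable Polish group with a non-amenable closed co-compact subgroup.}
\end{quote}
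\vskip .4cm
\hrule
\vskip 1cm

\section{Introduction}

A topological group is \emph{amenable} if each of its continuous actions on a non-empty compact Hausdorff space preserves a regular Borel probability measure. It is \emph{extremely amenable} if each such action has a fixed point. Outside the locally compact class, amenability does not pass to closed subgroups. A discrete free subgroup is therefore no obstruction, and the classical infinite-dimensional Lie groups have to be examined one family at a time.

For gauge groups the problem was raised by Carey and Grundling \cite{CG} in their search for invariant vacuum states. Malliavin and Malliavin \cite{MM} had in effect proved the amenability of the groups of continuous paths and loops in a compact Lie group, and Pestov \cite{P23} proved it for paths and loops of finite energy. Unitary groups of $C^\ast$-algebras are studied in \cite{AST,O}. This article is about the third classical family, the diffeomorphism groups, which take the place of gauge groups in generally covariant theories.

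The essential case turns out to be the group of reparametrizations of a path, that is, of increasing diffeomorphisms of $\I=[0,1]$. There were reasons to expect a positive answer here. The group $\Homeo_+(\I)$ is extremely amenable \cite{P98}. Moreover, the analogy with path groups is close. The logarithmic derivative $f\mapsto f''/f'$ is a cocycle, and it identifies the group $\Diff^{H^2}_+(\I)$ of \emph{finite energy diffeomorphisms} with the Hilbert space $L^2(\I)$ under a twisted addition. (The resulting topology is the usual Sobolev group topology \cite{EM}.) Shavgulidze \cite{Sh} tried to produce invariant means on diffeomorphism groups of $\I$ from the Wiener measure, but his argument contains errors \cite{Mo11}. We know of no earlier result deciding the amenability of a diffeomorphism group of $\I$ in its natural topology.

We follow the conventions of \cite{P23}. A bounded real function $F$ on a topological group $G$ belongs to $\LUCB(G)$ if $F(fu)\to F(f)$ uniformly in $f$ as $u$ tends to the identity. It belongs to $\RUCB(G)$ if the same holds for $F(uf)$. Amenability of $G$ is equivalent to the existence of a right-invariant mean on $\LUCB(G)$. The group is \emph{skew-amenable} if there is a right-invariant mean on $\RUCB(G)$. Finite energy path and loop groups have both properties \cite{P20,P23}. Our main result is that diffeomorphism groups have neither.

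\begin{theorem}\label{th:main}
The groups $\Diff^k_+(\I)$, $2\leq k\leq\infty$, with the $C^k$-topology, and the group $\Diff^{H^2}_+(\I)$, with the $H^2$-topology, are neither amenable nor skew-amenable.
\end{theorem}

Much less regularity is enough. For $u\in\Diff^1_+(\I)$, $0<\sigma<1$ and $0<\alpha\leq 1$, put
\[
[u]_\sigma=\int_0^1\!\!\int_0^1\frac{\abs{u'(x)-u'(y)}}{\abs{x-y}^{1+\sigma}}\,dx\,dy,
\qquad
\abs{u}_\alpha=\sup_{x\neq y}\frac{\abs{\log u'(x)-\log u'(y)}}{\abs{x-y}^{\alpha}} .
\]
These quantities may be infinite. They measure the distance from $u$ to the identity in the Sobolev class $W^{1+\sigma,1}$ and in the H\"older class $C^{1+\alpha}$. Let $\Gamma$ be the group of $C^\infty$ diffeomorphisms of $\I$ equal to the identity near both endpoints.

\begin{theorem}\label{th:general}
Let $G$ be a subgroup of $\Diff^1_+(\I)$ containing $\Gamma$, equipped with any group topology.
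\begin{enumerate}
\item If for some $\sigma\in(0,1)$ one has $[u]_\sigma\to0$ as $u\to\id$ in $G$, then $G$ is not amenable.
\item If for some $\alpha\in(0,1]$ one has $\abs{u}_\alpha\to0$ as $u\to\id$ in $G$, then $G$ is neither amenable nor skew-amenable.
\end{enumerate}
\end{theorem}

At the endpoint $W^{1,1}$ of the scale the conclusion is reversed. Let $\AC_+(\I)$ be the group of increasing homeomorphisms of $\I$ that are absolutely continuous together with their inverses. Solecki \cite{So} showed that the right-invariant metric $\norm{f'-h'}_1$ defines a Polish group topology on it.

\begin{theorem}\label{th:ac}
The Polish group $\AC_+(\I)$ is extremely amenable.
\end{theorem}

This strengthens the theorem of \cite{P98} on $\Homeo_+(\I)$, into which $\AC_+(\I)$ maps continuously with dense image. Also, $\Gamma$ is dense in $\AC_+(\I)$, and extreme amenability passes to dense subgroups. Thus every group between $\Gamma$ and $\Diff^1_+(\I)$ is extremely amenable in the $W^{1,1}$-topology, and it ceases to be amenable as soon as the topology controls any further fraction of a derivative.

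Other manifolds are much easier, and we arrive at the following classification. Denote by $\Diff^k_\partial(M)$ the group of $C^k$ diffeomorphisms of $M$ (homeomorphisms, if $k=0$) fixing the boundary pointwise, with the $C^k$-topology.

\begin{corollary}\label{c:manifolds}
Let $M$ be a compact connected smooth manifold of positive dimension, with or without boundary, and let $k\in\{0,1,2,\ldots,\infty\}$. Suppose $(M,k)\neq(\I,1)$. Then $\Diff^k_\partial(M)$ is amenable if and only if $M=\I$ and $k=0$.
\end{corollary}

We have not been able to decide the excluded case. The $C^1$-topology is too fine for Theorem \ref{th:ac} and too coarse for Theorem \ref{th:general}.

The proof of Theorem \ref{th:general} builds on OpenAI's recent proof that Thompson's group $F$ is not amenable \cite{OAI}; see also the expositions \cite{KL,Ju}. From there we take the recursive colouring by a Lipschitz map of the Hilbert ball without approximate fixed points, and the variance estimate that produces the contradiction. The theorem of \cite{OAI} does not itself decide our question: the extremely amenable group $\AC_+(\I)$ contains $F$, as well as all the groups in Theorem \ref{th:main}. For a topological group the colouring has to be \emph{uniformly continuous}, although the recursion has unbounded depth and multiplies errors by a Lipschitz constant at each step. Our contribution is a recursion over random subintervals, with an intrinsic stopping rule, in which renormalization contracts the errors faster than they are multiplied.

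Our last result concerns the tool by which Pestov passed from paths to loops: a co-compact \emph{normal} subgroup of an amenable Polish group is amenable (\cite{P23}, Theorem 5.1). He asked, in the remark following that theorem, whether normality is needed. It is not needed for skew-amenability, nor for groups whose left and right uniformities coincide \cite{PS2}. In general, it is.

\begin{theorem}\label{th:coco}
There exist a Polish group $G$ with a dense locally finite subgroup, hence amenable, and a closed non-amenable subgroup $H$ of $G$ such that $G/H$ is homeomorphic to the Cantor set.
\end{theorem}

Section \ref{s:prelim} sets up the notation, and the colouring is built in Section \ref{s:colour}. Theorems \ref{th:main} and \ref{th:general} and Corollary \ref{c:manifolds} are deduced in Section \ref{s:non}. Sections \ref{s:ac} and \ref{s:coco} prove Theorems \ref{th:ac} and \ref{th:coco}, and can be read independently of the rest.

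\section{Preliminaries}
\label{s:prelim}

Write $D=\Diff^1_+(\I)$, with composition as the group law. For a non-degenerate closed interval $J\subseteq\I$, let $\abs J$ be its length and $A_J\colon\I\to J$ the increasing affine bijection. The \emph{renormalized restriction} of $f\in D$ to $J$ is
\[
f_J=A_{fJ}^{-1}\circ f\circ A_J\in D .
\]
It equals $\id$ if $f$ is affine on $J$. Putting $J\cdot K=A_J(K)$, we have
\begin{equation}\label{eq:cocycle}
(fh)_J=f_{hJ}\,h_J,\qquad (f_J)_K=f_{J\cdot K}.
\end{equation}
The map $(f,J)\mapsto f_J$ is continuous for the topology of uniform convergence. We identify an interval $[x,y]\subset(0,1)$ with the point $(x,y)$ of the open triangle $\J=\{0<x<y<1\}$, and denote the Lebesgue measure on $\J$ by $dJ$.

Let $u\in D$. Since $\int_0^1u'=1$,
\begin{equation}\label{eq:sup1}
\norm{u-\id}_\infty\leq\norm{u'-1}_1\leq[u]_\sigma .
\end{equation}
Since $u'$ takes the value $1$ somewhere, $\abs{\log u'}\leq\abs u_\alpha$. Hence, if $\abs u_\alpha\leq1$,
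\begin{equation}\label{eq:sup2}
\norm{u-\id}_\infty\leq 2\abs u_\alpha,\qquad\text{and}\qquad
[u]_\sigma\leq C_{\alpha,\sigma}\abs u_\alpha\ \text{ for }\sigma<\alpha .
\end{equation}
The formula $u_J'=(\abs J/\abs{uJ})\,u'\circ A_J$ gives
\begin{equation}\label{eq:scaling}
[u_J]_\sigma=\frac{\abs J^\sigma}{\abs{uJ}}\int_J\!\int_J\frac{\abs{u'(x)-u'(y)}}{\abs{x-y}^{1+\sigma}}\,dx\,dy,
\qquad
\abs{u_J}_\alpha\leq\abs J^\alpha\abs u_\alpha .
\end{equation}
By \eqref{eq:sup1} we have $\abs{uJ}\geq\abs J-[u]_\sigma$, so that
\begin{equation}\label{eq:factor}
\frac{\abs J^\sigma}{\abs{uJ}}\leq2\ell^{\sigma-1}\qquad\text{whenever }\abs J\geq\ell\text{ and }[u]_\sigma\leq\ell/2 .
\end{equation}
Finally, Fubini's theorem gives, for every $f\in D$,
\begin{equation}\label{eq:l1}
\norm{fu-f}_1=\int_0^1\abs{u^{-1}(y)-y}\,f'(y)\,dy\leq\norm{u-\id}_\infty .
\end{equation}

The group $D$ acts on $\I^d$ coordinatewise. The next lemma lets us move the endpoints of intervals inside an integral without any continuity of the integrand.

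\begin{lemma}\label{l:change}
For every Lipschitz function $\psi$ on $\I^d$ there is a constant $C_\psi$ such that, for all $u\in D$ and all Borel maps $q$ from $\I^d$ to the unit ball of a separable Hilbert space,
\[
\norm{\int\psi(\omega)q(u\omega)\,d\omega-\int\psi(\omega)q(\omega)\,d\omega}\leq C_\psi\norm{u'-1}_1 .
\]
\end{lemma}

\begin{proof}
Substitute $u\omega$ for $\omega$ in the second integral. The difference is then at most
\[
\int\abs{\psi(\omega)-\psi(u\omega)}\,d\omega+\norm\psi_\infty\int\Big\vert 1-\prod_{i=1}^du'(\omega_i)\Big\vert\,d\omega .
\]
The first term is at most $d\,\mathrm{Lip}(\psi)\norm{u-\id}_\infty$. The last integral is at most $d\norm{u'-1}_1$, by telescoping the product.
\end{proof}

Let $B$ be the closed unit ball of the real Hilbert space $\ell^2$. By a theorem of Benyamini and Sternfeld \cite{BS}, there are a map $\Phi\colon B\to B$ and constants $L\geq1$, $\delta>0$ with
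\begin{equation}\label{eq:bs}
\norm{\Phi(\xi)-\Phi(\eta)}\leq L\norm{\xi-\eta},\qquad\norm{\Phi(\xi)-\xi}\geq\delta\qquad(\xi,\eta\in B).
\end{equation}
We fix $\Phi$, $L$ and $\delta$.

\section{The construction of a uniformly continuous colouring}
\label{s:colour}

Fix $\sigma\in(0,1)$, and choose $\lambda>0$ so small that
\begin{equation}\label{eq:lambda}
128L\lambda^\sigma\leq1,\qquad 256L^2\lambda<\delta^2 .
\end{equation}
In particular, $\lambda\leq1/128$. Let $\nu$ be the law of a random interval whose left endpoint and length are independent, with the symmetric triangular densities on $[1/4,1/2]$ and $[\lambda,2\lambda]$ respectively. Then $d\nu=w(J)\,dJ$, where $w$ is Lipschitz and compactly supported in $\J$. The density of the left endpoint is at most $8$. Therefore, if $K$ is a point or an interval of length at most $2\lambda$,
\begin{equation}\label{eq:meet}
\nu\{J\colon J\cap K\neq\emptyset\}\leq32\lambda .
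\end{equation}

The recursion will be stopped by the function
\[
\chi(f)=\max\{0,1-12\beta(f)\},\qquad\text{where }\beta(f)=\int_0^1f(t)(1-f(t))\,dt .
\]
It takes values in $[0,1]$ and satisfies
\begin{equation}\label{eq:chi}
\abs{\chi(f)-\chi(h)}\leq12\norm{f-h}_1,\qquad 1-\chi(f)\leq12\beta(f).
\end{equation}
Since $\beta(\id)=1/6$, we have $\chi(f)=0$ whenever $\norm{f-\id}_\infty\leq1/12$.

The goal of this section is the following statement.

\begin{lemma}\label{l:main}
There are a map $p\colon D\to B$ and a constant $C$ such that the following hold for all $f,u\in D$.
\begin{enumerate}
\item[(a)] The map $J\mapsto p(f_J)$ is continuous, and
\[
p(f)=\chi(f)\,\Phi\Big(\int p(f_J)\,d\nu(J)\Big).
\]
\item[(b)] $\norm{p(fu)-p(f)}\leq C[u]_\sigma$.
\item[(c)] $\norm{p(uf)-p(f)}\leq C\abs u_\alpha$ for every $\alpha\in[\sigma,1]$.
\end{enumerate}
\end{lemma}

Define maps $p_n,a_n\colon D\to B$ by $p_0=0$ and
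\begin{equation}\label{eq:recursion}
a_n(f)=\int p_n(f_J)\,d\nu(J),\qquad p_{n+1}(f)=\chi(f)\,\Phi(a_n(f)).
\end{equation}
By induction and dominated convergence, they are well defined and continuous for the topology of uniform convergence.

\begin{lemma}\label{l:stable}
For every $f\in D$ there is $n$ such that $p_k(f_J)=p_n(f_J)$ for all $k\geq n$ and all intervals $J\subseteq\I$, including $J=\I$.
\end{lemma}

\begin{proof}
Say that $f$ has depth at most $n$ if $\chi(f_K)=0$ for all intervals $K\subseteq\I$ with $\abs K\leq(2\lambda)^n$. As $\log f'$ is uniformly continuous, $f_K\to\id$ uniformly when $\abs K\to0$. So every $f\in D$ has finite depth.

Suppose $f$ has depth at most $n$. By \eqref{eq:cocycle}, so does every $f_J$, and it is enough to show that $p_k(f)=p_n(f)$ for $k\geq n$. If $n=0$, then $\chi(f)=0$ and all $p_k(f)$ vanish. If $n\geq1$, then $f_J$ has depth at most $n-1$ for each $J$ in the support of $\nu$, because $\abs J\leq2\lambda$. The claim follows from \eqref{eq:recursion} by induction on $n$.
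\end{proof}

The depth is unbounded on $D$, and each step of \eqref{eq:recursion} may multiply an error by $L$. The next lemma compensates for this.

\begin{lemma}\label{l:contract}
Let $f,u\in D$.
\begin{enumerate}
\item If $[u]_\sigma\leq\lambda/2$, then $\int[u_J]_\sigma\,d\nu(J)\leq[u]_\sigma/(2L)$.
\item If $\alpha\in[\sigma,1]$, then $\int\abs{u_{fJ}}_\alpha\,d\nu(J)\leq\abs u_\alpha/(2L)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Integrate the first formula of \eqref{eq:scaling} against $\nu$. The factor in front is at most $2\lambda^{\sigma-1}$ by \eqref{eq:factor}. By \eqref{eq:meet}, a given pair $(x,y)$ lies in $J\times J$ with probability at most $32\lambda$. So the integral is at most $64\lambda^\sigma[u]_\sigma$, and \eqref{eq:lambda} applies.

(2) Again by \eqref{eq:meet},
\[
\int\abs{fJ}\,d\nu(J)=\int_0^1\nu\{J\colon t\in J\}\,f'(t)\,dt\leq32\lambda .
\]
Jensen's inequality gives $\int\abs{fJ}^\alpha d\nu\leq(32\lambda)^\alpha\leq32\lambda^\sigma$. Now use the second formula of \eqref{eq:scaling}, and \eqref{eq:lambda}.
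\end{proof}

\begin{proof}[Proof of Lemma \ref{l:main}]
Put $p=\lim p_n$. Lemma \ref{l:stable} shows that the limit exists and satisfies (a). Let $C_w$ be the constant of Lemma \ref{l:change} for the density $w$, and set
\[
C=\max\{4/\lambda,\ 24+2LC_w\}.
\]
We prove (b) and (c) for every $p_n$, with this constant and for all $f,u$, by induction on $n$. Both are trivial for $p_0$.

(b) Let $s=[u]_\sigma$. If $s>\lambda/2$, then $Cs\geq2$ and there is nothing to prove. Otherwise, use \eqref{eq:cocycle} to write
\begin{align*}
a_n(fu)-a_n(f)={}&\int\big(p_n(f_{uJ}u_J)-p_n(f_{uJ})\big)\,d\nu(J)\\
&+\int\big(p_n(f_{uJ})-p_n(f_J)\big)\,d\nu(J).
\end{align*}
The first integral has norm at most $Cs/(2L)$, by the inductive hypothesis and Lemma \ref{l:contract}(1). The second has norm at most $C_ws$, by \eqref{eq:sup1} and Lemma \ref{l:change} applied to $q(J)=p_n(f_J)$, extended by zero outside $\J$. Also $\abs{\chi(fu)-\chi(f)}\leq12s$, by \eqref{eq:chi}, \eqref{eq:l1} and \eqref{eq:sup1}. Therefore
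\[
\norm{p_{n+1}(fu)-p_{n+1}(f)}\leq12s+\frac C2s+LC_ws\leq Cs .
\]

(c) Let $s=\abs u_\alpha$; we may assume $s\leq1$. Then $\abs{\chi(uf)-\chi(f)}\leq24s$ by \eqref{eq:chi} and \eqref{eq:sup2}. Since $(uf)_J=u_{fJ}f_J$, the inductive hypothesis and Lemma \ref{l:contract}(2) give $\norm{a_n(uf)-a_n(f)}\leq Cs/(2L)$. As $C\geq48$,
\[
\norm{p_{n+1}(uf)-p_{n+1}(f)}\leq24s+\frac C2s\leq Cs .\qedhere
\]
\end{proof}

\section{Non-amenability of diffeomorphism groups}
\label{s:non}

Let $G$ be as in Theorem \ref{th:general}. Under hypothesis (2) we set $\sigma=\alpha/2$; then hypothesis (1) holds as well, by \eqref{eq:sup2}. Let $\lambda$, $\nu$ and $p$ be as in Section \ref{s:colour} for this $\sigma$.

For a fixed interval $J$, the function $f\mapsto p(f_J)$ need not be left uniformly continuous, since a small perturbation moves $J$. We therefore average over intervals. For $\phi\in L^1(\J^2)$ put
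\[
P_\phi(f)=\iint\phi(J,K)\,\langle p(f_J),p(f_K)\rangle\,dJ\,dK .
\]
Let $\mathcal T=\{(x,y,z)\colon0<x<y<z<1\}$. For $\psi\in L^1(\mathcal T)$ and $i=1,2$ put
\[
Q^{(i)}_\psi(f)=\int_{\mathcal T}\psi(\omega)\,t_f(\omega)^i\,d\omega,\qquad\text{where }
t_f(x,y,z)=\frac{f(y)-f(x)}{f(z)-f(x)} .
\]
We call the restrictions of $P_\phi$ and $Q^{(i)}_\psi$ to $G$ \emph{test functions}. They are bounded by $\norm\phi_1$ and $\norm\psi_1$ respectively.

\begin{lemma}\label{l:uc}
The test functions belong to $\LUCB(G)$. Under hypothesis (2) they also belong to $\RUCB(G)$.
\end{lemma}

\begin{proof}
Both spaces are uniformly closed, so we may take $\phi$ and $\psi$ Lipschitz and compactly supported. All intervals occurring in the support of $\phi$ then have length at least some $\ell>0$.

Let $s=[u]_\sigma\leq\ell/2$. For these intervals $[u_J]_\sigma\leq2\ell^{\sigma-1}s$, by \eqref{eq:scaling} and \eqref{eq:factor}. Lemma \ref{l:main}(b) gives $\norm{p((fu)_J)-p(f_{uJ})}\leq2C\ell^{\sigma-1}s$. Together with Lemma \ref{l:change}, this yields
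\[
\abs{P_\phi(fu)-P_\phi(f)}\leq\big(4C\ell^{\sigma-1}\norm\phi_1+C_\phi\big)s .
\]
Since $t_{fu}(\omega)=t_f(u\omega)$, Lemma \ref{l:change} also gives $\abs{Q^{(i)}_\psi(fu)-Q^{(i)}_\psi(f)}\leq C_\psi s$.

Now let $\abs u_\alpha\leq1$. By Lemma \ref{l:main}(c) and \eqref{eq:scaling}, $\norm{p((uf)_J)-p(f_J)}\leq C\abs u_\alpha$ for every $J$. Further, $t_{uf}(x,y,z)=u_{[f(x),f(z)]}(t_f(x,y,z))$, so $\abs{t_{uf}-t_f}\leq2\abs u_\alpha$ by \eqref{eq:sup2}. This proves the second assertion.
\end{proof}

Suppose that Theorem \ref{th:general} fails. Then there is a right-invariant mean $\m$ on a space, either $\LUCB(G)$ or $\RUCB(G)$, that contains all the test functions. We first determine how $\m$ acts on them.

\begin{lemma}\label{l:kernel}
There are constants $c_1,c_2$ such that $\m(Q^{(i)}_\psi)=c_i\int\psi$ for all $\psi\in L^1(\mathcal T)$. If $\phi\in L^1(\J^2)$ has integral zero, then
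\[
\abs{\m(P_\phi)}\leq2\iint_{J\cap K\neq\emptyset}\abs{\phi(J,K)}\,dJ\,dK .
\]
\end{lemma}

\begin{proof}
The functional $\phi\mapsto\m(P_\phi)$ on $L^1(\J^2)$ has norm at most one. So it is given by integration against a function $\kappa$ with $\abs\kappa\leq1$, which is symmetric in $J$ and $K$.

For $g\in\Gamma$, let $O_g$ be the open set of pairs $(J,K)$ such that $g$ is affine near $J$ and near $K$. If $\phi$ vanishes outside $O_g$, then \eqref{eq:cocycle} gives $P_\phi(fg)=P_{g_\ast\phi}(f)$, where $g_\ast\phi$ is the density of the direct image of $\phi\,dJ\,dK$ under $g$. The invariance of $\m$ now shows that $\kappa\circ g=\kappa$ almost everywhere on $O_g$.

Consider the open set of pairs with $J$ strictly to the left of $K$, and let $\omega,\omega'$ be two Lebesgue points of $\kappa$ in it. There is $g\in\Gamma$ with $\omega\in O_g$ and $g\omega=\omega'$: prescribe the two affine maps on slightly larger intervals, and interpolate. A diffeomorphism preserves Lebesgue points and the values at them, so $\kappa(\omega)=\kappa(\omega')$. By symmetry, $\kappa$ equals one constant $c\in[-1,1]$ at almost every disjoint pair. If $\phi$ has integral zero, then $\m(P_\phi)=\iint\phi\,(\kappa-c)$, and the estimate follows.

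The argument for $Q^{(i)}_\psi$ is the same. Here $Q^{(i)}_\psi(fg)=Q^{(i)}_{g_\ast\psi}(f)$ for all $g\in\Gamma$ and all $\psi$, and $\Gamma$ is transitive on $\mathcal T$.
\end{proof}

Define
\begin{gather*}
a(f)=\int p(f_J)\,d\nu(J),\qquad b(f)=\int\beta(f_J)\,d\nu(J),\\
v(f)=\int\norm{a(f_J)-a(f)}^2\,d\nu(J).
\end{gather*}
The first part of the next lemma says that an invariant mean does not see the stopping rule. It is akin to Moore's observation \cite{Mo13} that F\o lner sets of Thompson's group would have to consist mostly of very unbalanced trees. The second part is the counterpart of the variance estimate of \cite{OAI}.

\begin{lemma}\label{l:bv}
The functions $b$ and $v$ are linear combinations of test functions, and $\m(b)=0$, $\m(v)\leq256\lambda$.
\end{lemma}

\begin{proof}
For $x_1<x_2<x_3<x_4$ we have
\begin{align*}
t_f(x_1,x_2,x_4)&=t_f(x_1,x_2,x_3)\,t_f(x_1,x_3,x_4)\\
&\leq\tfrac12t_f(x_1,x_2,x_3)^2+\tfrac12t_f(x_1,x_3,x_4)^2 .
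\end{align*}
Average this over the uniform distribution on increasing quadruples. Each of the three triples has an absolutely continuous law, so applying $\m$ gives $c_1\leq c_2$. On the other hand, $b=Q^{(1)}_\psi-Q^{(2)}_\psi$ for the probability density $\psi(x,y,z)=w(x,z)/(z-x)$ on $\mathcal T$. Hence $0\leq\m(b)=c_1-c_2\leq0$.

Let $\nu_J$ be the image of $\nu$ under $K\mapsto J\cdot K$, and let $w_J$ be its density. By \eqref{eq:cocycle},
\[
a(f_J)-a(f)=\int p(f_K)\,(w_J-w)(K)\,dK .
\]
Thus $v=P_\phi$, where
\[
\phi(K,K')=\int(w_J-w)(K)\,(w_J-w)(K')\,d\nu(J)
\]
is integrable and has integral zero. For $J$ in the support of $\nu$, the set of intersecting pairs has measure at most $32\lambda$ for each of $\nu\otimes\nu$, $\nu\otimes\nu_J$ and $\nu_J\otimes\nu$, by \eqref{eq:meet}. Its measure for $\nu_J\otimes\nu_J$ is the same as for $\nu\otimes\nu$. So the integral of $\abs\phi$ over this set is at most $128\lambda$, and Lemma \ref{l:kernel} applies.
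\end{proof}

\begin{proof}[Proof of Theorem \ref{th:general}]
By Lemma \ref{l:main}(a), $a(f)=\int\chi(f_J)\Phi(a(f_J))\,d\nu(J)$. Using \eqref{eq:bs}, \eqref{eq:chi} and the Cauchy--Schwarz inequality, we get for every $f\in G$
\begin{align*}
\delta&\leq\norm{a(f)-\Phi(a(f))}\\
&\leq\int(1-\chi(f_J))\,d\nu(J)+L\int\norm{a(f_J)-a(f)}\,d\nu(J)\\
&\leq12b(f)+L\sqrt{v(f)}\\
&\leq12b(f)+\frac\delta2+\frac{L^2}{2\delta}\,v(f).
\end{align*}
Apply $\m$ to the first and last expressions. Lemma \ref{l:bv} gives $\delta^2\leq256L^2\lambda$, contradicting \eqref{eq:lambda}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
The Cauchy--Schwarz inequality gives $\abs u_{1/2}\leq\norm{u''/u'}_2$. In each of the groups listed, the right side tends to zero as $u\to\id$. So Theorem \ref{th:general}(2) applies.
\end{proof}

\begin{remark}
Under hypothesis (2) the proof rules out a right-invariant mean even on the smaller algebra $\LUCB(G)\cap\RUCB(G)$. Hypothesis (1) covers groups with no H\"older control at all. One example is the Polish group of diffeomorphisms with absolutely continuous derivative \cite{Co}, because $[u]_\sigma\leq2(1-\sigma)^{-1}\norm{u''}_1$.
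\end{remark}

In higher dimensions the obstruction is topological. We use Uspenskij's device \cite{U} of letting a group act on chains of closed sets; connected chains were studied by Gutman \cite{Gu}.

\begin{proof}[Proof of Corollary \ref{c:manifolds}]
For $M=\I$ use Theorem \ref{th:main} and \cite{P98}. If $M$ is the circle, the action on $M$ itself preserves no probability measure.

Let $d=\dim M\geq2$. Denote by $\mathrm{Exp}\,M$ the compact space of non-empty closed subsets of $M$. Let $X\subseteq\mathrm{Exp}\,\mathrm{Exp}\,M$ consist of the connected closed families that are linearly ordered by inclusion and contain $M$ and some singleton. All these conditions are closed, so $X$ is a compact space on which the group acts continuously. It is non-empty, as it contains the family of all closed Riemannian balls about a point. Suppose $\mu$ is an invariant probability measure on $X$.

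Fix a chart $U\cong\R^d$ in the interior of $M$. For disjoint closed round balls $B_1,B_2$ in $U$, consider the $G_\delta$ set
\[
E(B_1,B_2)=\{c\in X\colon\text{every member of $c$ that meets $B_2$ meets $B_1$}\}.
\]
As $d\geq2$, the space of such ordered pairs is connected, and the compactly supported diffeomorphisms of $U$ can take any pair to any other. So all the sets $E(B_1,B_2)$ have the same measure. They are monotone in each of the two balls, so enlarging either ball changes them only by a null set. Hence the class of $E(B_1,B_2)$ modulo null sets is locally constant in the pair, and therefore constant. Since $E(B_1,B_2)\cup E(B_2,B_1)=X$, all these sets have full measure.

Choose $c$ lying in $E(B_1,B_2)$ for all disjoint balls with rational centres and radii. Every member of $c$ then either misses $U$ or contains $U$. These two conditions are closed and mutually exclusive. The singleton in $c$ satisfies the first, and $M$ satisfies the second. This contradicts the connectedness of $c$.
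\end{proof}

\section{Extreme amenability of the absolutely continuous group}
\label{s:ac}

In this section $G=\AC_+(\I)$ and $d(f,h)=\norm{f'-h'}_1$. Let $\widehat G$ be the set of all non-decreasing absolutely continuous maps of $\I$ onto itself, with the same metric. Differentiation identifies $\widehat G$ with the complete space of probability densities on $\I$. The piecewise linear homeomorphisms with rational breakpoints and slopes form a subgroup $G_0$ of $G$, which is dense in $\widehat G$. For $g\in G_0$ we write $g'$ for the right derivative.

The proof combines Ramsey's theorem with the following approximate eigenvector. Averaging over many commuting rescalings is an idea from the proof of Krivine's theorem \cite{Kr,Le}.

\begin{lemma}\label{l:krivine}
Let $E\subseteq G_0$ be finite and $\eta>0$. There is a finitely supported probability measure $a$ on $[0,1)$ such that, for every $g\in E$,
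\begin{enumerate}
\item $a([0,x))=x$ at every breakpoint $x$ of $g$;
\item the direct image $a_g$ of the measure $g'a$ under $g$ satisfies $\norm{a_g-a}_1\leq\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a positive integer $q$ such that the breakpoints of each $g\in E$, and their images under $g$, lie in $q^{-1}\Z$. Let $\pi_1,\ldots,\pi_k$ be the primes occurring in the slopes of elements of $E$, and put
\[
\Theta=\{q\pi_1^{e_1}\cdots\pi_k^{e_k}\colon0\leq e_j<N\}.
\]
For $N$ large, $\abs{r^{-1}\Theta\,\triangle\,\Theta}\leq\eta\abs\Theta$ for each of these slopes $r$. Let $\mu_n$ give mass $1/n$ to every point of $n^{-1}\Z\cap[0,1)$, and set
\[
a=\frac1{\abs\Theta}\sum_{n\in\Theta}\mu_n .
\]
Property (1) holds because $q$ divides every $n\in\Theta$.

Let $J=[x,y)$ be a linear piece of $g\in E$, with slope $r$. The restrictions of $\abs\Theta a_g$ and $\abs\Theta a$ to $gJ$ are
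\[
\sum_{n\in\Theta}g_\ast(r\mu_n\vert_J)\qquad\text{and}\qquad\sum_{n\in\Theta}\mu_n\vert_{gJ}.
\]
Every term has total mass $\abs{gJ}$. If both $n$ and $n/r$ lie in $\Theta$, then $x\in n^{-1}\Z$ and $g(x)\in(r/n)\Z$, so that $g_\ast(r\mu_n\vert_J)=\mu_{n/r}\vert_{gJ}$. Thus at most $\eta\abs\Theta$ terms survive in the difference of the two sums. Summing over the pieces $J$ gives (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:ac}]
Let $G$ act continuously on a compact space $X\neq\emptyset$. Fix a continuous map $\xi\colon X\to\R^n$, a finite set $E\subseteq G_0$ and $\e>0$. We will find $x\in X$ with $\abs{\xi(gx)-\xi(x)}\leq3\e$ for all $g\in E$. By compactness this gives a point fixed by $G_0$, hence by $G$.

Pick $x_0\in X$. The function $F(f)=\xi(fx_0)$ is bounded and uniformly continuous for the right-invariant metric $d$, so it extends to $\widehat G$. Choose $\eta>0$ such that $d(f,h)\leq\eta$ implies $\abs{F(f)-F(h)}\leq\e$ on $\widehat G$.

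It is enough to find $f\in\widehat G$ with
\begin{equation}\label{eq:goal}
\abs{F(gf)-F(f)}\leq2\e\qquad(g\in E).
\end{equation}
Indeed, let $f_j\in G$ converge to $f$. Left translations of a topological group are uniformly continuous for the right uniformity, so $(gf_j)$ is a $d$-Cauchy sequence. It converges uniformly to $gf$, and hence also in $d$. We can then take $x=f_jx_0$ with $j$ large.

Fix disjoint non-degenerate closed intervals $I_1<I_2<\cdots$ in $\I$. Given a finite set $T\subseteq[0,1)$, a strictly increasing map $\iota\colon T\to\N$, and a probability measure $b$ supported in $T$, define $f_{b,\iota}\in\widehat G$ by
\[
f_{b,\iota}'=\sum_{s\in T}\frac{b(\{s\})}{\abs{I_{\iota(s)}}}\,\mathbf 1_{I_{\iota(s)}} .
\]
For fixed $\iota$, the map $b\mapsto f_{b,\iota}$ is an isometry from the $\ell^1$ distance to $d$.

Take $a$ from Lemma \ref{l:krivine}, and let $S$ be its support. The map $f_{a,\iota}$ depends only on the set $\iota(S)$. By Ramsey's theorem there is an infinite set $R\subseteq\N$ such that the values $F(f_{a,\iota})$ with $\iota(S)\subseteq R$ are all within $\e$ of one another. Let $T=S\cup\bigcup_{g\in E}g^{-1}S$, choose a strictly increasing $\iota\colon T\to R$, and put $f=f_{a,\iota}$.

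Let $g\in E$, and let $s\in S$ lie in a linear piece $[x,y)$ of $g$. The map $f$ sends $I_{\iota(s)}$ onto the interval with endpoints $a([0,s))$ and $a([0,s])$. By Lemma \ref{l:krivine}(1), this interval lies in $[x,y]$. So composition with $g$ multiplies $f'$ on $I_{\iota(s)}$ by $g'(s)$, that is,
\[
gf=f_{g'a,\,\iota}=f_{a_g,\,\iota\circ g^{-1}} .
\]
The map $\iota\circ g^{-1}$ is strictly increasing, takes values in $R$, and is defined on $gT\supseteq S\cup gS$. By Lemma \ref{l:krivine}(2), $d(gf,f_{a,\,\iota\circ g^{-1}})\leq\eta$. By the choice of $R$, $\abs{F(f_{a,\,\iota\circ g^{-1}})-F(f)}\leq\e$. These two estimates give \eqref{eq:goal}.
\end{proof}

\section{Co-compact subgroups of amenable groups}
\label{s:coco}

The subgroup $H$ in Theorem \ref{th:coco} will be a point stabilizer that maps onto the following group. Let $F_2$ be the free group on two generators, and let $\Lambda$ be the group of measurable maps $\I\to F_2$, modulo null sets. It is a Polish group under the bi-invariant metric
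\[
\rho(k,k')=\mathrm{Leb}\{t\colon k(t)\neq k'(t)\}.
\]
The step functions with rational breakpoints form a countable dense subgroup $\Lambda_0$.

The group $\Lambda$ is not amenable \cite{PS1}. Indeed, for $\xi\in\ell^\infty(F_2)$ the function $k\mapsto\int\xi(k(t))\,dt$ is Lipschitz, so an invariant mean on $\Lambda$ would give one on $F_2$. Nevertheless, $\Lambda$ has finite subsets that are almost invariant in the metric sense.

\begin{lemma}\label{l:absorb}
For every finite $E\subseteq\Lambda_0$ and $\e>0$ there is a finite set $A\subseteq\Lambda_0$, with at least two elements, such that each element of $EA$ is within distance $\e$ of $A$.
\end{lemma}

\begin{proof}
Let $R\geq1$ bound the word lengths of all values of elements of $E$. Choose $N\geq\max\{2,1/\e\}$ so that these elements are constant on the cells of the uniform partition of $\I$ into $N$ parts. Write such step functions as tuples $(k_i)$ indexed by $\Z/N\Z$.

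Let $A$ consist of the tuples for which there is $j$ such that $k_{j+i}$ has word length at most $iR$ for $i=0,\ldots,N-1$. Given such a $k$ and $e\in E$, replace the entry of $ek$ at position $j-1$ by the identity. The new tuple is within $1/N$ of $ek$, and it belongs to $A$, with $j-1$ in place of $j$.
\end{proof}

We also need a transitivity criterion. Its proof is the back-and-forth argument familiar from proofs of the Effros theorem.

\begin{lemma}\label{l:transitive}
Let a Polish group $G$ act continuously on a metric space $Y$, with all orbits dense. Suppose that $\overline{Vy}$ is a neighbourhood of $y$ for every $y\in Y$ and every neighbourhood $V$ of the identity. Then the action is transitive.
\end{lemma}

\begin{proof}
Fix $y,z\in Y$ and a complete metric on $G$. We construct non-empty open sets $U_n,U_n'\subseteq G$ and $O_n\subseteq\overline{U_ny}\cap\overline{U_n'z}$, with $O_n$ of diameter at most $2^{-n}$. Start with $U_0=U_0'=G$ and any small $O_0$.

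At stage $n$, pick $g\in U_n$ with $gy\in O_n$. Choose an open set $U_{n+1}\ni g$ of diameter at most $2^{-n}$, with closure in $U_n$ and with $U_{n+1}y\subseteq O_n$. By the hypothesis at the point $gy$, the set $\overline{U_{n+1}y}$ contains a non-empty open set $O\subseteq O_n$. In the same way choose $U_{n+1}'$, with $U_{n+1}'z\subseteq O$, and then a small non-empty open set $O_{n+1}\subseteq O\cap\overline{U_{n+1}'z}$.

The sets $U_n$ shrink to an element $h$, and the sets $U_n'$ to an element $h'$. Both $hy$ and $h'z$ lie in every $O_n$, so they are equal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:coco}]
Enumerate $\Lambda_0=\{e_1,e_2,\ldots\}$. Choose finite sets $A_1,A_2,\ldots\subseteq\Lambda_0$ recursively, obtaining $A_N$ from Lemma \ref{l:absorb} with $\e=1/N$ and
\[
E=\{r^{-1}e_ir\colon i\leq N,\ r\in A_{m+1}\cdots A_{N-1},\ 0\leq m<N\},
\]
where an empty product is $\{1\}$. The space $X=\prod_nA_n$ is a Cantor set. For a word $w=(a_1,\ldots,a_n)\in A_1\times\cdots\times A_n$, let $[w]\subseteq X$ be its cylinder, and put $\pi(w)=a_1\cdots a_n\in\Lambda_0$. Write $x\vert n$ for the initial word of $x\in X$ of length $n$.

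Let $W$ be the group of all transformations of $Y=X\times\Lambda$ of the form
\[
(x,k)\mapsto(\gamma x,\,c(x)k),\qquad\gamma\in\Homeo(X),\ c\in C(X,\Lambda).
\]
With uniform convergence of $\gamma$ and $c$, this is a Polish group, a semidirect product of $C(X,\Lambda)$ and $\Homeo(X)$. It acts continuously on $Y$ and on $X$. Each permutation $\tau$ of the words of length $n$ defines an element of $W$ by
\[
\hat\tau(wz,k)=\big(\tau(w)z,\ \pi(\tau(w))\pi(w)^{-1}k\big),
\]
where $w$ has length $n$ and $z$ is the tail. These elements form a finite group $G_n$. Appending the same letter to $w$ and $\tau(w)$ does not change $\pi(\tau(w))\pi(w)^{-1}$, so $G_n\subseteq G_{n+1}$. Let $G$ be the closure of $\bigcup_nG_n$ in $W$.

We claim that $G$ is transitive on $Y$. Let $V_{n,\e}$ consist of the elements $(\gamma,c)\in G$ such that $\gamma$ preserves every cylinder of length $n$ and $\sup_x\rho(c(x),1)<\e$. These sets form a neighbourhood basis at the identity, and $V_{0,2}=G$. Both hypotheses of Lemma \ref{l:transitive} will therefore follow from the inclusion
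\begin{equation}\label{eq:dense}
\overline{V_{n,\e}\,(x,k)}\ \supseteq\ [x\vert n]\times\{k'\colon\rho(k',k)<\e\}.
\end{equation}

To prove it, take a word $v$ of length $m\geq n$ extending $x\vert n$, and $e\in\Lambda_0$ with $\rho(e,1)<\e$. For some $i$ we have $e_i=\pi(v)^{-1}e\,\pi(x\vert m)$. Let $N>\max\{m,i\}$ and $r=x_{m+1}\cdots x_{N-1}$. By the choice of $A_N$, there is $a\in A_N$ within $1/N$ of $r^{-1}e_ir\,x_N$. Consider the word $w=(v,x_{m+1},\ldots,x_{N-1},a)$. Since $\rho$ is bi-invariant, $\pi(w)=\pi(v)ra$ is within $1/N$ of
\[
\pi(v)e_ir\,x_N=e\,\pi(x\vert N).
\]
So the element $e'=\pi(w)\pi(x\vert N)^{-1}$ satisfies $\rho(e',e)\leq1/N$.

Let $\tau$ exchange the words $x\vert N$ and $w$ and fix all others. The function $c$ of $\hat\tau$ takes values in $\{1,e',e'^{-1}\}$, so $\hat\tau\in V_{n,\e}$ for $N$ large. Moreover, $\hat\tau(x,k)\in[v]\times\{e'k\}$. As $v$ and $e$ were arbitrary and $N$ can be taken arbitrarily large, \eqref{eq:dense} follows, and with it the claim.

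In particular, $G$ is transitive on $X$. Let $H$ be the stabilizer of a point $x\in X$. By the Effros theorem \cite{Ef}, a transitive continuous action of a Polish group on a Polish space has open orbit maps. So $G/H$ is homeomorphic to $X$. The map $(\gamma,c)\mapsto c(x)$ is a continuous homomorphism from $H$ to $\Lambda$, and it is onto because $G$ is transitive on $Y$. Since $\Lambda$ is not amenable, neither is $H$.
\end{proof}

\end{document}
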